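\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\pk}{\mathscr H}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\ee}{e}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rad}{Rad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The first fundamental Fourier coefficient]
{On the first non-zero fundamental Fourier coefficient of a Siegel cusp form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-zero Siegel cusp form of degree $n$, level one and weight
$k\ge n/2+2$ has a non-zero Fourier coefficient whose discriminant is odd,
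squarefree and at most $k^{An}$, where $A$ is an absolute constant. Apart from
the value of $A$, this is best possible. For elliptic cusp forms of level $N$
we lower the known bound $k^{3+\vep}N^{7/2+\vep}$ to $(kN)^{2+\vep}$.
\end{abstract}

\maketitle

\section{Introduction}

A modular form is determined by a small number of its Fourier coefficients.
For an elliptic form of weight $k$ and level one the first $1+k/12$ are
enough, and Siegel showed that a cusp form of degree $n$ is determined by the
coefficients $a(T)$ with $\det T\ll_n k^n$. These results say nothing about
the arithmetic of $T$. In the theory of Bessel models and spinor
$L$-functions, however, one needs a non-zero coefficient at a
\emph{fundamental} matrix, for instance one whose discriminant is odd and
squarefree. In degree $n\ge2$ the coefficients are not Hecke eigenvalues, and
the existence of such a matrix is not evident even for an eigenform.

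Saha \cite{Saha} proved its existence in degree two, and B\"ocherer and Das
\cite{BD} proved it in every degree. There are now extensions to higher level
\cite{AD2}, and strong lower bounds for the number of non-zero fundamental
coefficients with discriminant up to $X$ \cite{JLS,DS}. In these bounds the
form is fixed, and $X$ must be large in terms of the form.

It remains to ask how far one has to go to meet the first such coefficient.
Anamby and Das \cite{AD} studied this question in degree one. Improving their
earlier exponential estimate, they found a non-zero coefficient at a
squarefree integer $\ll k^{3+\vep}N^{7/2+\vep}$ for cusp forms of integral
weight $k$ and suitable level $N$. To our knowledge no bound in terms of the
weight has been given in any degree $n\ge2$.

The proof in \cite{BD} has two parts:
\begin{itemize}
\item[(a)] an induction on the degree, through vector-valued forms, which
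yields a non-zero Fourier--Jacobi coefficient whose index is a fundamental
matrix of size $n-1$,
\item[(b)] the passage from one of its theta components to a form of one
variable, whose coefficients are then sifted for squarefree indices.
\end{itemize}
Once (b) is made uniform, it raises the discriminant to a fixed power. The
induction uses it in each degree, so the exponent of $k$ obtained in this way
would grow exponentially with $n$.

Our aim is an exponent linear in $n$, which is the true order of magnitude.
We use (b) only once and replace (a) by a descent within degree $n$. Starting
from any small $T$ with $a(T)\ne0$, we change one row and column at a time,
keep the coefficient non-zero, and lower the corank of $T$ modulo prescribed
primes. Lowering the corank at $p$ by one costs a factor about $p^2$. Since
the corank is at most the exponent of $p$ in the initial determinant, the
total cost is a fixed power of $k^n$. This step is prepared in
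Section~\ref{S4}. The uniform version of (b), for integral and half-integral
weights, is proved in Section~\ref{S3}.

\section{Main results}

Let $\mathfrak S_k^n$ be the space of Siegel cusp forms of degree $n$ and
integral weight $k$ for $Sp_{2n}(\Z)$. With $\ee(z)=\exp(2\pi iz)$, we expand
$F\in\mathfrak S_k^n$ as
\[
F(Z)=\sum_T a_F(T)\ee(\tr TZ),
\]
where $T$ runs over the positive definite half-integral matrices of size $n$.
Put $\Delta(T)=\det 2T$. The discriminant $\disc T$ is the integer
$\Delta(T)$ if $n$ is even and $\frac12\Delta(T)$ if $n$ is odd.

\begin{theorem}\label{main}
There is an absolute constant $A_0$ with the following property. Let $n\ge1$,
$k\ge n/2+2$, and let $F\in\mathfrak S_k^n$ be non-zero. Then $a_F(T)\ne0$
for some $T$ whose discriminant is odd, squarefree and satisfies
\[
\disc T\le(2n)^{A_0n}k^{49n}.
\]
In particular $\disc T\le k^{An}$ with an absolute constant $A$.
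\end{theorem}

For $\kappa\in\frac12\Z$, let $S_\kappa(N,\chi)$ be the space of cusp forms
of weight $\kappa$ and character $\chi$ on $\Gamma_0(N)$. When
$\kappa\notin\Z$ we assume $4\mid N$ and follow the conventions of
\cite{Shimura}. We write
\[
f(\tau)=\sum_{m\ge1}\lambda_f(m)m^{(\kappa-1)/2}\ee(m\tau)
\]
for $\tau=x+iy$ in the upper half-plane $\pk$, and set $\lambda_f(m)=0$ if
$m\notin\Z$.

\begin{theorem}\label{elliptic}
Let $\kappa\ge2$, $\vep>0$, and let $f\in S_\kappa(N,\chi)$ be non-zero.
Suppose that either
\begin{itemize}
\item[(i)] $\lambda_f(m)=0$ whenever $(m,N)>1$, or
\item[(ii)] $\kappa\in\Z$, and the quotient of $N$ by the conductor of $\chi$
is squarefree.
\end{itemize}
Then $\lambda_f(m)\ne0$ for some squarefree $m\ll_\vep(\kappa N)^{2+\vep}$.
In case {\rm(i)} we may take $m$ odd.
\end{theorem}

\begin{remark}
The exponent $49n$ cannot be replaced by anything less than $n$. Fix a
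non-zero cusp form $G$ of degree $n$ and even weight. For large even $k$, the
space $\mathfrak S_k^n$ contains $G^jE$, where $E$ is an Eisenstein series of
bounded weight and $j\gg_n k$. By Minkowski's determinant inequality, every
$T$ occurring in $G^jE$ has $\Delta(T)\ge j^n$. Thus the best exponent lies
between $n$ and $49n$. We do not determine it exactly, and the number $49$
has not been optimized.

Case (ii) of Theorem~\ref{elliptic} has the same hypothesis on $N$ and $\chi$
as \cite[Theorem 1]{AD}, and improves that bound in both the weight and the
level. Neither theorem requires the form to be a Hecke eigenform.
\end{remark}

Implied constants are absolute unless a dependence is indicated.

\section{Cusp forms of one variable}\label{S3}

This section proves Theorem~\ref{elliptic}. As in \cite{Saha}, we remove the
small primes by raising the level, and bound the contribution of the large
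square factors by Hecke theory. To make this uniform, all estimates are
expressed through the Petersson norm of the whole form.

\subsection{Removing small primes}
Let $Q$ be squarefree. Deleting from $f\in S_\kappa(N,\chi)$ the terms with
$(m,Q)>1$ gives a form in $S_\kappa(NQ^2,\chi)$. The next lemma will show
that something is left. It is a form of the classical argument behind the
theory of oldforms, cf.\ \cite{SS}.

\begin{lemma}\label{dense}
Let $p\nmid N$ be prime. A continuous function on $\pk$ that is invariant
under $\Gamma_0(N)$ and under $\tau\mapsto\tau+1/p$ is constant.
\end{lemma}

\begin{proof}
Its stabilizer is a closed subgroup of $SL_2(\R)$ containing
$\bigl(\begin{smallmatrix}1&1/p\\0&1\end{smallmatrix}\bigr)
\bigl(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\bigr)$, whose trace is
$2+N/p$. If the stabilizer were discrete, it would contain $\Gamma_0(N)$ with
finite index. A power of this matrix would then be integral, and $2+N/p$
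would be an algebraic integer. So the stabilizer has a non-zero Lie algebra.
This is normalized by the Zariski dense group $\Gamma_0(N)$, hence is all of
$\mathfrak{sl}_2(\R)$.
\end{proof}

\subsection{A uniform mean square}
Write $\psi(N)=N\prod_{p\mid N}(1+1/p)$, so that
$\Gamma_0(N)\backslash\pk$ has volume $V=\frac\pi3\psi(N)$. Define
\[
\|f\|^2=\frac{(4\pi)^\kappa}{\Gamma(\kappa)V}
\int_{\Gamma_0(N)\backslash\pk}y^\kappa|f(\tau)|^2\frac{\dd x\dd y}{y^2}
\]
and
\[
\Sigma_f(X)=\sum_{m\ge1}|\lambda_f(m)|^2W\Big(\frac mX\Big),\qquad
W(u)=\frac1{\Gamma(\kappa-1)}\int_{(\kappa-1)u}^\infty v^{\kappa-2}e^{-v}\dd v.
\]
The weight $W$ is the tail of a gamma distribution with mean one. It is
decreasing, and uniformly for $\kappa\ge2$ we have
\begin{equation}\label{W}
W(1)\gg1,\qquad W(u)\le2u^{-2}.
\end{equation}

\begin{lemma}\label{msq}
Let $\kappa\ge2$ and $f\in S_\kappa(N,\chi)$. Then
\begin{align}
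\Sigma_f(X)&\ll\frac{\psi(N)}N(X+\kappa N)\|f\|^2&&(X>0),\label{upper}\\
\Sigma_f(X)&=\big\{X+O_\vep(\kappa N^{1+\vep}X^{1/2+\vep})\big\}\|f\|^2
&&(X\ge1).\label{asymp}
\end{align}
\end{lemma}

We prove this in Section~\ref{S6}.

\subsection{Large square factors}

\begin{lemma}\label{square}
Let $\kappa\ge2$, $f\in S_\kappa(N,\chi)$, and let $p\nmid N$ be prime. Then
\[
\sum_{p^2\mid m}|\lambda_f(m)|^2W\Big(\frac mX\Big)
\ll\frac{\psi(N)}N\Big(\frac X{p^2}+\kappa N\Big)\|f\|^2.
\]
\end{lemma}

\begin{proof}
Put $f^*=p^{1-\kappa}\,\mathsf T(p^2)f$, where $\mathsf T(p^2)$ is the Hecke
operator. This operator is normal. For $\kappa\in\Z$ its eigenvalues have
modulus at most $3p^{\kappa-1}$, by Deligne's bound \cite{Deligne}. For
$\kappa\notin\Z$ we have $\kappa\ge\frac52$. By the Shimura correspondence
\cite{Shimura}, the eigenvalues then occur among those of $\mathsf T(p)$ on
cusp forms of weight $2\kappa-1$, and so have modulus at most
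$2p^{\kappa-1}$. In both cases $\|f^*\|\le3\|f\|$.

The action on Fourier coefficients (see \cite[Theorem 1.7]{Shimura} for
$\kappa\notin\Z$) has the form
\[
\lambda_{f^*}(m)=\lambda_f(p^2m)+\vartheta_p(m)\lambda_f(m)
+\chi(p)^2\lambda_f(m/p^2),\qquad|\vartheta_p(m)|\le1.
\]
Hence the sum in question is at most
$3\{\Sigma_{f^*}(X/p^2)+\Sigma_f(X/p^2)+\Sigma_f(X/p^4)\}$, and we apply
\eqref{upper}.
\end{proof}

\subsection{Proof of Theorem \ref{elliptic}}
In case (i), put $d_0=1$ and $f^\circ=f$. In case (ii) we make the reduction
used in \cite{AD}. Write $f=\sum_{i,d}\alpha_{i,d}f_i(d\tau)$, where the
$f_i$ are distinct normalized newforms of level $N_i$, and $dN_i\mid N$. By
hypothesis every such $d$ is squarefree. Let $d_0$ be the least $d$ for which
some $\alpha_{i,d}\ne0$, and put $f^\circ=\sum_i\alpha_{i,d_0}f_i$. In both
cases $f^\circ$ has level $N/d_0$, and for $(m,N)=1$ its $m$th Fourier
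coefficient is the $d_0m$th coefficient of $f$.

Fix a small $\eta>0$ and set
\[
X=\frac K{d_0}(\kappa N)^{2/(1-12\eta)},\qquad z=\eta\log X,\qquad
Q=\prod_{p\le z}p,\qquad N'=\frac{NQ^2}{d_0},
\]
where $K$ is large in terms of $\eta$. The notation $o(\cdot)$ refers to
$K\to\infty$, uniformly in everything except $\eta$. Since $Q\le4^z$, we have
\[
X\ge KN,\qquad\kappa N'\le X^{1/2-2\eta},\qquad\psi(N')/N'\ll\log\log X.
\]

Let $g\in S_\kappa(N',\chi)$ be obtained from $f^\circ$ by deleting the terms
with $(m,Q)>1$. Then $g\ne0$. Indeed, in case (i) we remove the primes
$p\mid Q$, $p\nmid N$, one at a time. If the removal of $p$ annihilated a
non-zero form $f'$, then $y^\kappa|f'|^2$ would have period $1/p$. It would
be constant by Lemma~\ref{dense}, which is impossible for a non-zero cusp
form. In case (ii) we have $g=\sum_i\alpha_{i,d_0}g_i$, where $g_i$ is
obtained from $f_i$ by the same deletion. The $g_i$ are non-zero. They are
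mutually orthogonal, since they have distinct systems of Hecke eigenvalues
away from $N'$.

By \eqref{asymp}, every $h\in S_\kappa(N',\chi)$ satisfies
\begin{equation}\label{near}
\Sigma_h(Y)=(1+o(1))Y\|h\|^2\qquad(X^{1-\eta}\le Y\le X).
\end{equation}
In particular $\Sigma_g(X)\sim X\|g\|^2$. We show that three kinds of terms
contribute $o(X\|g\|^2)$ to this sum.

First, by \eqref{W}, \eqref{upper} and a dyadic decomposition, the terms with
$m>X^{1+\eta}$ contribute $\ll X^{1-\eta}(\log\log X)\|g\|^2$.

Second, by Lemma~\ref{square}, the terms with $m\le X^{1+\eta}$ and
$p^2\mid m$ for some $p\nmid N$ contribute
\[
\ll(\log\log X)\|g\|^2\sum_{z<p\le X^{(1+\eta)/2}}
\Big(\frac X{p^2}+\kappa N'\Big)=o(X\|g\|^2).
\]

Third, consider the terms with $p\mid m$ for some $p\mid N$. They occur only
in case (ii), and only with $p>z$. The Hecke relations for the $f_i$ give
\[
\lambda_g(pm)=\lambda_{g'}(m)-\lambda_{g''}(m/p),
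\]
where $g'=\sum_i\alpha_{i,d_0}\lambda_{f_i}(p)g_i$,
$g''=\sum_i\alpha_{i,d_0}\chi_i(p)g_i$, and $\chi_i$ is the character of
$f_i$ modulo $N_i$. By orthogonality $\|g'\|\le2\|g\|$ and
$\|g''\|\le\|g\|$. The multiples of $p$ contribute at most
$2\Sigma_{g'}(X/p)+2\Sigma_{g''}(X/p)$. This is $\ll Xp^{-1}\|g\|^2$ for
$p\le X^\eta$ by \eqref{near}, and $\ll X^{1-\eta}(\log\log X)\|g\|^2$ for
$p>X^\eta$ by \eqref{upper}. Now $N\le X$ has $o(\log X)$ prime factors, so
\[
\sum_{p\mid N,\ p>z}\frac1p\le\sum_{z<p\le\log X}\frac1p+o(1)=o(1).
\]
The total is again $o(X\|g\|^2)$.

Thus, for $K$ large, $\lambda_g(m)\ne0$ for some squarefree
$m\le X^{1+\eta}$ prime to $NQ$. This $m$ is odd, $d_0m$ is squarefree, and
$\lambda_f(d_0m)\ne0$. Finally
$d_0m\ll_\eta(\kappa N)^{2(1+\eta)/(1-12\eta)}$, and we take $\eta$ small in
terms of $\vep$. \qed

\section{A preparatory step}\label{S4}

Let $n\ge2$ and write $T[v]={}^tvTv$. For a prime $p$ put
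\[
\Rad_pT=\{v\in\F_p^n:(2T)v=0,\ T[v]=0\},\qquad\varrho_p(T)=\dim\Rad_pT.
\]
We call $\varrho_p(T)$ the corank of $T$ at $p$. The condition $T[v]=0$
matters only for $p=2$. Clearly $p^{\varrho_p(T)}$ divides $\Delta(T)$.
Moreover $\varrho_p(T)=0$ if and only if $p\nmid\disc T$; see
\cite[\S2]{Kneser} for $p=2$.

Write
\begin{equation}\label{block}
T=\begin{pmatrix}t&{}^tr/2\\r/2&M\end{pmatrix},\qquad B=2M,\qquad
\nu=t-\tfrac12B^{-1}[r],
\end{equation}
where $t\in\Z$ and $r\in\Z^{n-1}$. Then $\Delta(T)=2\nu\Delta(M)$. We call
$M$ the lower block of $T$, and say that $T$ is \emph{bad at $p$} if
$\Rad_pT$ contains a vector $v$ with $v_1\ne0$. In that case
$\Rad_pT=\Rad_pM\oplus\F_pv$. Otherwise $\Rad_pT$ is the kernel of the linear
form $u\mapsto{}^tru$ on $\Rad_pM$. Therefore
\begin{equation}\label{corank}
\begin{cases}
\varrho_p(T)=\varrho_p(M)+1&\text{if $T$ is bad at $p$},\\
\varrho_p(M)-1\le\varrho_p(T)\le\varrho_p(M)&\text{otherwise}.
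\end{cases}
\end{equation}

Fix $F\in\mathfrak S_k^n$ with $k\ge n/2+2$, fix $M$, and put
$\kappa=k-(n-1)/2\ge\frac52$. For squarefree $P$, let $\epsilon_P(T)=0$ if
$T$ is bad at some prime dividing $P$, and $\epsilon_P(T)=1$ otherwise. In
the notation \eqref{block}, define
\[
h_{r,P}(\tau)=\sum_t\epsilon_P(T)a_F(T)\ee(\nu\tau),\qquad
\Phi_P(\tau)=y^\kappa\sum_{r\in\Z^{n-1}/B\Z^{n-1}}|h_{r,P}(\tau)|^2.
\]
A change of basis by
$\bigl(\begin{smallmatrix}1&0\\u&I\end{smallmatrix}\bigr)$ replaces $r$ by
$r+Bu$ and preserves $M$, $\nu$, $\epsilon_P(T)$ and $a_F(T)$. So $h_{r,P}$
depends only on the class of $r$.

The functions $h_r=h_{r,1}$ are the theta components of the Fourier--Jacobi
coefficient of index $M$. They form a vector-valued cusp form of weight
$\kappa$ with unitary multiplier (see \cite{Ziegler}):
\begin{equation}\label{weil}
\begin{aligned}
h_r(\tau+1)&=\ee(-\tfrac12B^{-1}[r])h_r(\tau),\\
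h_r(-1/\tau)&=\frac{\zeta\,\tau^\kappa}{\sqrt{\det B}}
\sum_{s\in\Z^{n-1}/B\Z^{n-1}}\ee({}^trB^{-1}s)h_s(\tau),
\end{aligned}
\end{equation}
where $\zeta$ is a root of unity independent of $r$. The point of the next
lemma is that the level of $\Phi_P$ does not depend on $M$.

\begin{lemma}\label{level}
The function $\Phi_P$ is invariant under $\Gamma_0(P^2)$. For every
$\gamma\in SL_2(\Z)$, the function $y^{-\kappa}\Phi_P(\gamma\tau)$ is a
finite sum of squared moduli of holomorphic functions, and it decays
exponentially as $y\to\infty$.
\end{lemma}

\begin{proof}
Expand $\epsilon_P(T)=\sum_S\widehat\epsilon(S)\ee(\tr(TS)/P)$, where $S$
runs over integral symmetric matrices modulo $P$. Then
\[
F_P(Z):=\sum_T\epsilon_P(T)a_F(T)\ee(\tr TZ)
=\sum_S\widehat\epsilon(S)F(Z+S/P).
\]
Let $\gamma=\bigl(\begin{smallmatrix}\mathsf A&\mathsf B\\
\mathsf C&\mathsf D\end{smallmatrix}\bigr)\in Sp_{2n}(\Z)$ with
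$\mathsf C\equiv0\pmod{P^2}$, and put $S'={}^t\mathsf DS\mathsf D$. As
$\mathsf A\,{}^t\mathsf D\equiv I\pmod P$, we have
$\mathsf AS'\equiv S\mathsf D\pmod P$, and hence
\[
\begin{pmatrix}I&S/P\\0&I\end{pmatrix}\gamma
\begin{pmatrix}I&-S'/P\\0&I\end{pmatrix}\in Sp_{2n}(\Z).
\]
It follows that $F_P|_k\gamma$ has Fourier coefficients
$\epsilon_P(\mathsf DT\,{}^t\mathsf D)a_F(T)$. In particular $F_P$ is a cusp
form for a congruence subgroup.

Embed $SL_2(\Z)$ in $Sp_{2n}(\Z)$ through the first coordinate. For an
element of $\Gamma_0(P^2)$ we have $\mathsf D=\mathrm{diag}(d,1,\dots,1)$
with $(d,P)=1$, and this substitution preserves $\epsilon_P$. So the
Fourier--Jacobi coefficient $\phi$ of $F_P$ of index $M$ is a Jacobi cusp
form for $\Gamma_0(P^2)\ltimes(\Z^{n-1})^2$, with theta components $h_{r,P}$.
The theta functions of index $M$ transform under $SL_2(\Z)$ with weight
$(n-1)/2$ and a unitary matrix. Thus $y^{-\kappa}\Phi_P(\gamma\tau)$ is the
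sum of the squared moduli of the theta components of $\phi|\gamma$. Both
assertions follow.
\end{proof}

\begin{lemma}\label{nonzero}
If $\Phi_1\ne0$, then $\Phi_P\ne0$ for every squarefree $P$.
\end{lemma}

\begin{proof}
Take the least $P$ with $\Phi_P=0$, and write $P=P'p$, where $p$ is its
largest prime factor. Then $\Phi_{P'}\ne0$, and every $T$ occurring in the
$h_{r,P'}$ is bad at $p$. If $\binom1u\in\Rad_pT$, then
\begin{equation}\label{badset}
r\equiv-Bu,\qquad t\equiv M[u]\pmod p.
\end{equation}

Suppose first that $Bu_0\equiv0$ implies $M[u_0]\equiv0\pmod p$. This always
holds for odd $p$. Then \eqref{badset} determines $t$ modulo $p$ from $r$.
Each $|h_{r,P'}|$ therefore has period $1/p$. By Lemmas~\ref{dense} and
\ref{level}, $\Phi_{P'}$ is constant and tends to zero at infinity, a
contradiction.

In the remaining case $p=2$ and $P'=1$, and there are $u_0,s_0\in\Z^{n-1}$
with $Bu_0=2s_0$ and $M[u_0]$ odd. By \eqref{badset}, whenever $h_r\ne0$ we
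have
\[
{}^trB^{-1}s_0=\tfrac12\,{}^tru_0\in\Z.
\]
The second formula in \eqref{weil} now gives $h_{r+s_0}=h_r$ for all $r$.
Choose $r$ with $h_r\ne0$. By the first formula,
\[
\tfrac12B^{-1}[r+s_0]-\tfrac12B^{-1}[r]={}^trB^{-1}s_0+\tfrac14M[u_0]
\]
is an integer. This is impossible, as $M[u_0]$ is odd.
\end{proof}

\begin{proposition}\label{extend}
Suppose that $a_F(T)\ne0$ for some $T$ with lower block $M$, and let $P$ be
squarefree. Then there is a matrix $T'$ with lower block $M$ such that
$a_F(T')\ne0$,
\[
\Delta(T')\le kP^2(1+\log P)\Delta(M),
\]
and
\[
\varrho_p(T')\le\varrho_p(M)\quad(p\mid P),\qquad
\varrho_p(T')\le\varrho_p(M)+1\quad(p\nmid P).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{nonzero} there is a least exponent $\nu_0$ occurring in the
$h_{r,P}$. Let $T'$ be a matrix at which it occurs. The corank bounds follow
from \eqref{corank}, so it remains to bound $\nu_0$. Put $L=\kappa\psi(P^2)$
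and
\[
\Psi(\tau)=\prod_{\gamma\in\Gamma_0(P^2)\backslash SL_2(\Z)}\Phi_P(\gamma\tau).
\]
This function is non-zero, is invariant under $SL_2(\Z)$, and vanishes at
infinity. It attains its maximum at a point with imaginary part
$y_0\ge\sqrt3/2$.

By Lemma~\ref{level}, the function $y^{-L}e^{4\pi\nu_0y}\Psi(\tau)$ is
subharmonic, has period $1$, and is bounded as $y\to\infty$. By the maximum
principle in the variable $\ee(\tau)$, its maximum on a horizontal line is
non-increasing in $y$. Hence
\[
y^{-L}e^{4\pi\nu_0y}\ge y_0^{-L}e^{4\pi\nu_0y_0}\qquad(0<y<y_0).
\]
Letting $y\to y_0$ gives $4\pi\nu_0\le L/y_0$. Thus
$2\nu_0\le L\le kP^2(1+\log P)$, as required.
\end{proof}

\begin{remark}
The valence formula for a single theta component would lose a power of
$\Delta(M)$. Keeping all the components together avoids this loss, and this
is why we can afford to apply Proposition~\ref{extend} $n$ times. In return,
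the corank may go up at the primes not dividing $P$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{S5}

For $n=1$ the assertion follows from Theorem~\ref{elliptic}(i) with $N=1$.
Let $n\ge2$, so that $k\ge3$ and $n<2k$. We need the following choice of
lower block, which is justified in Section~\ref{S7}.

\begin{lemma}\label{hyper}
There is an absolute constant $A_1$ such that every positive definite
half-integral $T$ of size $n\ge2$ is $GL_n(\Z)$-equivalent to a matrix whose
lower block $M$ satisfies
\[
\Delta(M)\le\{n\log(2\Delta(T))\}^{A_1}\Delta(T)
\]
and the following conditions:
\begin{itemize}
\item[(i)] $\varrho_p(M)=\varrho_p(T)-1$ if $\varrho_p(T)\ge1$;
\item[(ii)] $\varrho_p(M)\le1$ if $\varrho_p(T)=0$;
\item[(iii)] $\varrho_2(M)=0$ if $\varrho_2(T)=0$.
\end{itemize}
\end{lemma}

Equivalent matrices have the same coranks, and the same Fourier coefficient
up to sign. So if $a_F(T)\ne0$, Proposition~\ref{extend} applies to this $M$.

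We start from a matrix $T_0$ with
\begin{equation}\label{start}
a_F(T_0)\ne0,\qquad\Delta(T_0)\le(nk)^n.
\end{equation}
This form of Siegel's bound comes from the argument of Poor and Yuen
\cite{PY}, which we recall. The function $(\det Y)^{k/2}|F(X+iY)|$ attains
its maximum at a point $X_0+iY_0$ of Siegel's fundamental domain. There
$Y_0[v]\ge\sqrt3/2$ for all non-zero $v\in\Z^n$, so
$\det Y_0\ge(\sqrt3/(2n))^n$ by Minkowski's theorem. Choose $T_0$ with
$a_F(T_0)\ne0$ and $\beta=\tr(T_0Y_0)$ minimal. The function
$F(X_0+\tau Y_0)\ee(-\beta\tau)$ is bounded in every half-plane
$\operatorname{Im}\tau\ge y>0$. The Phragm\'en--Lindel\"of principle gives
$e^{2\pi\beta}\le y^{-nk/2}e^{2\pi\beta y}$ for $0<y<1$, whence
$\beta\le nk/(4\pi)$. Since $\det(T_0Y_0)\le(\beta/n)^n$, we obtain
\eqref{start}.

\smallskip
\emph{Step 1: all coranks become at most two.}
For $j=0,\dots,n-2$, let $M_j$ be the block given by Lemma~\ref{hyper} for
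$T_j$. Let $T_{j+1}$ be given by Proposition~\ref{extend} for $M_j$ and
\[
P_j=2\prod_{p>2,\ \varrho_p(T_j)\ge3}p.
\]
If $\varrho_p(T_j)\le2$, then $\varrho_p(M_j)\le1$. Consequently
\begin{align*}
\varrho_p(T_{j+1})&\le\max\{\varrho_p(T_j)-1,\,2\}\qquad(p>2),\\
\varrho_2(T_{j+1})&\le\max\{\varrho_2(T_j)-1,\,0\}.
\end{align*}
The coranks of $T_0$ are at most $n$. Hence $\varrho_p(T_{n-1})\le2$ for all
$p$, and $\varrho_2(T_{n-1})\le1$. The same inequalities show that an odd
prime $p$ divides at most $\varrho_p(T_0)$ of the $P_j$. Therefore
\begin{equation}\label{total}
P_0P_1\cdots P_{n-2}\le2^n\Delta(T_0)\le(2nk)^n.
\end{equation}
Using \eqref{start}, \eqref{total} and $P_i\le2\Delta(T_i)$, we get for
$j\le n-1$
\begin{equation}\label{growth}
\Delta(T_j)\le(2n)^{3n}k^{4n-1}\prod_{i<j}\{n\log(2\Delta(T_i))\}^{A_2},
\end{equation}
with $A_2$ absolute. Choose an absolute $A_3\ge13$ such that
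$k^{13}(8A_3k^3)^{A_2}\le k^{A_3}$ for all $k\ge3$. Since $n<2k$, induction
on $j$ in \eqref{growth} gives $\Delta(T_j)\le k^{A_3n}$. Inserting this into
the logarithms in \eqref{growth}, we find
\[
\Delta(T_{n-1})\le(n\log k)^{O(n)}k^{4n-1}.
\]

\smallskip
\emph{Step 2: all coranks become at most one.}
Lemma~\ref{hyper} for $T_{n-1}$ gives a block $M_{n-1}$ with
$\varrho_2(M_{n-1})=0$ and $\varrho_p(M_{n-1})\le1$ for all $p$. Apply
Proposition~\ref{extend}, taking for $P$ the product of the primes dividing
$2\Delta(M_{n-1})$. For $p\nmid P$ we have $\varrho_p(M_{n-1})=0$. The
resulting matrix $T_n$ thus satisfies $a_F(T_n)\ne0$ and
\[
\varrho_2(T_n)=0,\qquad\varrho_p(T_n)\le1\ \text{ for all }p,\qquad
\Delta(T_n)\le(n\log k)^{O(n)}k^{12n-2}.
\]

\smallskip
\emph{Step 3: passage to one variable.}
Apply Lemma~\ref{hyper} to $T_n$, and write the resulting equivalent matrix
as in \eqref{block}. From now on $M$ and $r$ refer to this matrix. Put
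$m_0=\disc T_n$, which is odd. If $p\mid m_0$, then $\varrho_p(T_n)=1$, so
$\varrho_p(M)=0$. Hence $m_0$ is prime to $2\Delta(M)$.

Let $w=2\Delta(M)$ for even $n$ and $w=\Delta(M)$ for odd $n$. Every matrix
with lower block $M$ has discriminant $w\nu$. In particular
$\frac w2B^{-1}[s]\in\Z$ for all $s\in\Z^{n-1}$, so the level of $B$ divides
$w$. Put $f_s(\tau)=h_s(w\tau)$. A non-zero $m$th Fourier coefficient of
$f_s$ is a coefficient of $F$ of discriminant $m$. For $u\in\Z$, the form
$f_{ur}$ is supported on
\begin{equation}\label{support}
m\equiv u^2m_0\pmod w.
\end{equation}

We now proceed as in \cite{BD}. By the transformation law of theta series
\cite[Proposition 2.1]{Shimura}, each $f_s$ is a cusp form of weight $\kappa$
on $\Gamma_1(4w^2)$, and each diamond operator sends $f_s$ to a constant
multiple of some $f_{us}$ with $(u,w)=1$. So the components of $f_r$ in the
spaces $S_\kappa(4w^2,\chi)$ are linear combinations of the $f_{ur}$ with
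$(u,w)=1$. One of these components has a non-zero $m_0$th coefficient. Delete
its terms of even index, and call the result $f\in S_\kappa(16w^2,\chi)$.

As $m_0$ is odd, $f\ne0$. By \eqref{support}, $f$ is supported on integers
prime to $2w$. Moreover $(\log k)^a\le a^ak$ for all $a>0$, so
\[
16\kappa w^2\le(n\log k)^{O(n)}k^{24n-3}\le(2n)^{O(n)}k^{24n}.
\]
Theorem~\ref{elliptic}(i) with $\vep=\frac1{24}$ yields an odd squarefree
$m\le(2n)^{O(n)}k^{49n}$ with $\lambda_f(m)\ne0$. Then some $f_{ur}$ has a
non-zero $m$th coefficient. This is a coefficient of $F$ of discriminant $m$,
which proves Theorem~\ref{main}. \qed

\section{Proof of Lemma \ref{msq}}\label{S6}

We use the unfolding method, as in \cite[Theorem 3.2]{IwaniecBook}. Assume
$f\ne0$, and let $\sigma$ be the probability measure on
$\Gamma_0(N)\backslash\pk$ proportional to $y^{\kappa-2}|f|^2\dd x\dd y$. Put
$\delta=(\kappa-1)/(4\pi X)$ and
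\[
\mathcal N(\tau)=\#\{\gamma\in\Gamma_\infty\backslash\Gamma_0(N):
\operatorname{Im}\gamma\tau>\delta\},
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. Integrate
$y^{\kappa-2}|f|^2$ over $0<x<1$, $y>\delta$. Parseval's identity and
unfolding give
\begin{equation}\label{unfold}
\Sigma_f(X)=X\|f\|^2\,V\delta\int\mathcal N\dd\sigma.
\end{equation}

The vectors $(cN\tau+d)/\sqrt{Ny}$ with $c,d\in\Z$ form a plane lattice
$\Lambda$ of covolume one. The number $2\mathcal N(\tau)$ counts those with
$(Nc,d)=1$ and length less than $R=(N\delta)^{-1/2}$. These vectors are
primitive. A disc of radius $R$ about the origin contains $O(1+R^2)$
primitive vectors of any such lattice, so \eqref{upper} follows.

For \eqref{asymp}, let
$H=H(\tau)=\max_{\gamma\in SL_2(\Z)}\operatorname{Im}\gamma(N\tau)\ge\sqrt3/2$.
The shortest non-zero vector of $\Lambda$ has length $H^{-1/2}$. Put
$U=R\sqrt H$. M\"obius inversion of the condition $(Nc,d)=1$ leads to the
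sublattices defined by $b\mid c$ and $ab\mid d$, with weight $\mu(a)\mu(b)$,
where $a\mid N$ and $(b,N)=1$. Such a sublattice has index $ab^2$ and lies in
$b\Lambda$. It therefore has $\pi R^2/(ab^2)+O(U/b)$ non-zero vectors of
length less than $R$, and none if $b>U$. Summing over $a$ and $b\le U$, and
completing the main term with the help of $R\ll U$, we obtain
\begin{equation}\label{count}
\mathcal N(\tau)=\frac1{V\delta}+O_\vep\big(N^\vep U\log(2+U)\big).
\end{equation}

Next we show that
\begin{equation}\label{height}
\int H\dd\sigma\ll\kappa N.
\end{equation}
The function $\Phi(\tau)=y^\kappa|f(\tau/N)|^2$ is invariant under
$\Gamma^0(N)$, and $f(\tau/N)^4$ is a cusp form on $\Gamma(N)$. Hence, for
$\gamma\in SL_2(\Z)$, we have $\Phi(\gamma\tau)=y^\kappa|f_\gamma(\tau)|^2$,
where $f_\gamma$ is a power series in $\ee(\tau/(4N))$ without constant term.
Let $\Phi^*(\tau)$ be the sum of $\Phi(\gamma\tau)$ over
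$\Gamma^0(N)\backslash SL_2(\Z)$. Then
\[
\int_0^1\Phi^*(x+iy)\dd x=y^\kappa\sum_{m\ge1}b_me^{-\pi my/N},
\qquad b_m\ge0.
\]
The left side of \eqref{height} is the mean value of $y$ on the standard
fundamental domain of $SL_2(\Z)$, with respect to $y^{-2}\Phi^*\dd x\dd y$.
For $\beta>0$ and $\kappa\ge2$, integration by parts gives
\[
\int_1^\infty(y-1)y^{\kappa-2}e^{-\beta y}\dd y
\le\frac\kappa\beta\int_1^\infty y^{\kappa-2}e^{-\beta y}\dd y.
\]
Take $\beta=\pi m/N$, multiply by $b_m$ and sum over $m$. The mean value of
$\max(y-1,0)$ is then at most $\kappa N/\pi$, which proves \eqref{height}.

It follows that $\int U^2\dd\sigma\ll\kappa/\delta\ll X$. For $X\ge1$,
H\"older's inequality gives $\int U\log(2+U)\dd\sigma\ll_\vep X^{1/2+\vep}$.
Since $XV\delta\ll\kappa\psi(N)$, the estimate \eqref{asymp} follows from
\eqref{unfold} and \eqref{count}. \qed

\section{Proof of Lemma \ref{hyper}}\label{S7}

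For a primitive $\ell\in\Z^n$, let $M$ be the restriction of $T$ to the
lattice $\{v\in\Z^n:{}^t\ell v=0\}$. It is the lower block of a matrix
equivalent to $T$, and
\begin{equation}\label{minor}
\det M=T^{-1}[\ell]\det T.
\end{equation}
By \eqref{corank}, condition (ii) holds for every $\ell$. For each $p$ with
$\varrho_p(T)\ge1$, fix a non-zero $v_p\in\Rad_pT$. Again by \eqref{corank},
condition (i) holds at $p$ as soon as
\begin{equation}\label{avoid}
{}^t\ell v_p\not\equiv0\pmod p.
\end{equation}

If $\varrho_2(T)=0$, there is a hyperplane of $\F_2^n$ on which $T$ has zero
radical. For even $n$, take the orthogonal complement of a vector $v$ with
$T[v]=1$. For odd $n$, the kernel of $2T$ modulo $2$ is a line, and we take
any complement to it. So whatever the value of $\varrho_2(T)$, the
requirement at $2$ is met by prescribing a non-zero class for $\ell$ modulo
$2$.

The minimum of $T$ on non-zero integral vectors is at least one. By the
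transference and basis reduction bounds of \cite{LLS}, the dual lattice has a
basis $\ell_1,\dots,\ell_n$ with $T^{-1}[\ell_i]\le n^{O(1)}$. We look for
\[
\ell=\sum_{i=1}^n(e_i+2x_i)\ell_i,
\]
where the $e_i\in\{0,1\}$ give the prescribed class modulo $2$. For each odd
$p\mid\Delta(T)$, let $i(p)$ be the largest $i$ with
${}^t\ell_iv_p\not\equiv0\pmod p$. Choose $x_1,\dots,x_n$ in turn. To secure
\eqref{avoid}, the integer $x_i$ has only to avoid one residue class modulo
each $p$ with $i(p)=i$.

By Iwaniec's theorem \cite{IwaniecJ}, an interval of length $A_4(\omega+1)^3$
contains an integer prime to any $\omega$ given primes, where $A_4$ is
absolute. By the Chinese remainder theorem, the same holds for any choice of
one excluded class modulo each prime. So we can take
$0\le x_i\ll\log^3(2\Delta(T))$, and then
\[
T^{-1}[\ell]\le\{n\log(2\Delta(T))\}^{O(1)}.
\]
Finally divide $\ell$ by the greatest common divisor of its coordinates. This
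divisor is prime to $2\Delta(T)$, so the class modulo $2$ and the conditions
\eqref{avoid} are preserved. The bound for $\Delta(M)$ now follows from
\eqref{minor}. \qed

\end{document}
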